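\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,float}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[section]

\begin{document}

\title{The spectral radius of triangle-free graphs with\\ given size and chromatic number at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nosal proved that every triangle-free graph $G$ with $m$ edges satisfies $\lambda(G)\le\sqrt m$. Under the further condition $\chi(G)\ge3$, the extremal graphs were found by Zhai and Shu [Discrete Math. 345 (2022)] for odd $m$, and by Li, Feng and Peng [Electron. J. Combin. 31 (2024)] for large even $m$. Recently, Wang and Shu asked how a chromatic constraint affects the maximum spectral radius of $F$-free graphs of given size. Their results cover cycles of length at least four and color-critical graphs of chromatic number at least four, but not the triangle. We solve the problem for triangle-free graphs with $\chi(G)\ge4$ and every sufficiently large $m$. The extremal graph is unique. It belongs to one of ten families built from the Gr\"otzsch graph, and the family is decided by $m$ modulo $420$. Moreover, for every fixed $k\ge3$, we show that $\chi(G)\ge k$ forces $\lambda^2(G)\le m-c_k+o(1)$, where the best constant $c_k$ is the value of a finite minimization problem. We have $c_4=11$ and $c_k=\Theta(k^3\log^2k)$. The proof uses a spectral count of triangles to turn the problem into one about forbidden induced subgraphs.
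\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. For a graph $G$, we write $m=e(G)$ for its number of edges and $\chi(G)$ for its chromatic number. Let $\lambda_1\ge\cdots\ge\lambda_n$ be the eigenvalues of its adjacency matrix $A(G)$. The largest of them is the \emph{spectral radius} $\lambda(G)$. In extremal statements about graphs of given size, we assume that there are no isolated vertices.

\subsection{Spectral extremal problems for graphs of given size}

A graph is \emph{$F$-free} if none of its subgraphs is isomorphic to $F$. The Brualdi--Hoffman--Tur\'an problem asks for the largest spectral radius of an $F$-free graph with $m$ edges. The first answer was given for the triangle, and Nikiforov \cite{Nik} extended it to all cliques.

\begin{theorem}[Nosal \cite{Nos}]\label{thm-nosal}
If $G$ is a triangle-free graph with $m$ edges, then $\lambda(G)\le\sqrt m$.
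\end{theorem}

This bound is attained by complete bipartite graphs. Li, Liu and Zhang \cite{LLZ} proved a stability version: if $G$ is triangle-free and $\lambda^2(G)\ge m-o(m)$, then $G$ differs from a complete bipartite graph in $o(m)$ edges.

\subsection{Triangle-free graphs with large chromatic number}

In 1971, Erd\H{o}s \cite{Erd} asked how many edges an $n$-vertex triangle-free graph with $\chi(G)\ge k$ can have. Simonovits \cite{Sim} studied the same question for general forbidden graphs. The answer is $\lfloor(n-1)^2/4\rfloor+1$ for $k=3$. For $k=4$ and large $n$, Ren, Wang, Wang and Yang \cite{RWWY} showed that it is $\lfloor(n-3)^2/4\rfloor+5$. The maximum spectral radius for given order was determined by Lin, Ning and Wu \cite{LNW} for $k=3$, and by Zhu and Lin \cite{ZL} for $k=4$ and large $n$.

For graphs of given size, Lin, Ning and Wu \cite{LNW} proved that $\chi(G)\ge3$ lowers the bound in Theorem \ref{thm-nosal} to $\sqrt{m-1}$. This was sharpened as follows.

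\begin{theorem}[Zhai--Shu \cite{ZS}]\label{thm-ZS}
If $G$ is a triangle-free graph with $m$ edges and $\chi(G)\ge3$, then $\lambda(G)$ is at most the largest root of $x^3-x^2-(m-2)x+m-3$. Equality holds if and only if $m$ is odd and $G$ is $K_{2,(m-1)/2}$ with one edge subdivided.
\end{theorem}

The square of this root is $m-2+o(1)$. For large even $m$, Li, Feng and Peng \cite{LFP} showed that there are three families of extremal graphs, one for each residue of $m$ modulo $3$.

\subsection{A question of Wang and Shu}

Starting from the problem of Erd\H{o}s, Wang and Shu \cite{WS1} asked how a chromatic constraint changes the maximum spectral radius, and the extremal graphs, among $F$-free graphs with $m$ edges. They answered this for $F=C_\ell$ with $\ell\ge4$ and chromatic numbers up to $\ell-1$. In \cite{WS2} they treated color-critical graphs $F$ with $\chi(F)\ge4$, and obtained a bound that is attained for infinitely many $m$. Neither paper covers the triangle, which is the case in the original problem of Erd\H{o}s.

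\begin{question}\label{ques}
Let $k\ge4$. How large can $\lambda(G)$ be if $G$ is a triangle-free graph with $m$ edges and $\chi(G)\ge k$? Which graphs attain the maximum?
\end{question}

To our knowledge, no sharp bound was known for any $k\ge4$. We settle the case $k=4$ for all large $m$, and give an asymptotically sharp bound for every $k$.

\begin{definition}[Spectral extremal graphs]\label{def}
The Gr\"otzsch graph $M$ has vertices $z,x_i,y_i$ and edges $x_ix_{i+1}$, $y_ix_{i-1}$, $y_ix_{i+1}$, $zy_i$, where $i\in\mathbb Z_5$. For $w\in V(M)$, let $M(w,t)$ be obtained from $M$ by replacing $w$ with an independent set $I_t$ of $t$ copies of $w$. We derive the following graphs from $M(z,t)$.
\begin{itemize}
\item For $\varnothing\ne D\subsetneq\mathbb Z_5$, the graph $M_D(t)$ has one new vertex, with neighborhood $\{y_i:i\in D\}$.
\item The graphs $M'(t)$ and $M''(t)$ have one and two new vertices, respectively, each with neighborhood $I_t$.
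\item The graph $M^+(t)$ has one new vertex, with neighborhood $I_t\cup\{x_0\}$.
\end{itemize}
For $m\ge20$, take the \emph{first} row of Table \ref{tab} whose condition holds. Let $G_m$ be the graph of size $m$ in this row, and let $\gamma(m)$ be the last entry of the row.
\end{definition}

\begin{table}[H]
\centering
\begin{tabular}{cllll}
\toprule
Row & Condition & Graph & Size & $\gamma(m)$\\
\midrule
1 & $m\equiv0\pmod5$ & $M(z,t)$ & $5t+15$ & $11$\\
2 & $m\equiv0\pmod4$ & $M(x_0,t)$ & $4t+16$ & $23/2$\\
3 & $m\equiv2\pmod3$ & $M(y_0,t)$ & $3t+17$ & $35/3$\\
4 & $m\equiv3\pmod6$ & $M'(t)$ & $6t+15$ & $35/3$\\
5 & $m\equiv1\pmod5$ & $M_{\{0\}}(t)$ & $5t+16$ & $59/5$\\
6 & $m\equiv4\pmod5$ & $M_{\{0,1,2,3\}}(t)$ & $5t+19$ & $59/5$\\
7 & $m\equiv4\pmod6$ & $M^+(t)$ & $6t+16$ & $71/6$\\
8 & $m\equiv1\pmod7$ & $M''(t)$ & $7t+15$ & $85/7$\\
9 & $m\equiv2\pmod5$ & $M_{\{0,2\}}(t)$ & $5t+17$ & $61/5$\\
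10 & $m\equiv3\pmod5$ & $M_{\{0,1,3\}}(t)$ & $5t+18$ & $61/5$\\
\bottomrule
\end{tabular}
\caption{The extremal graphs. The last column is non-decreasing.}
\label{tab}
\end{table}

All these graphs are triangle-free and $4$-chromatic. The selected row depends only on $m$ modulo $420$, and each of the ten rows is selected for some residue.

\begin{theorem}[Main result]\label{thm-main}
Let $m$ be sufficiently large. If $G$ is a triangle-free graph with $m$ edges and $\chi(G)\ge4$, then
\[
\lambda(G)\le\lambda(G_m),
\]
with equality if and only if $G\cong G_m$. Moreover, $\lambda^2(G_m)=m-\gamma(m)+o(1)$.
\end{theorem}

In particular, Theorem \ref{thm-ZS} has the following counterpart.

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{thm-main}, $\lambda(G)$ is at most the largest root of $x^3-2x^2-(m-11)x+2m-30$. Equality holds if and only if $5\mid m$ and $G\cong M(z,\frac{m-15}{5})$.
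\end{corollary}

Our second theorem deals with an arbitrary chromatic number.

\begin{theorem}\label{thm-k}
For every $k\ge3$, there is a rational number $c_k$, given by the finite minimization \eqref{eq-ck}, such that the following hold. \\
(a) Every triangle-free graph $G$ with $m$ edges and $\chi(G)\ge k$ satisfies $\lambda^2(G)\le m-c_k+O_k(m^{-1/4})$. \\
(b) For all $m$ in some infinite arithmetic progression, there is such a graph with $\lambda^2(G)\ge m-c_k$. \\
(c) We have $c_4=11$, and $c_k=\Theta(k^3\log^2k)$ as $k\to\infty$.
\end{theorem}

\noindent{\bf Outline of the paper.}
In Section \ref{sec2}, we approximate $m-\lambda^2(G)$ by a combinatorial quantity, called the cost. In Section \ref{sec3}, we show that a small cost excludes the critical graphs other than $M$. The results above are proved in Section \ref{sec4}, and Section \ref{sec5} records what remains open.

\medskip
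\noindent{\bf Notations.}
We write $N(v)$ and $d(v)$ for the neighborhood and the degree of a vertex $v$, and put $d_S(v)=|N(v)\cap S|$. The order of $G$ is $|G|$. The subgraph induced by $U$ is $G[U]$, and $G-U=G[V(G)\setminus U]$. For disjoint sets $S$ and $T$, the complete bipartite graph with these parts is $K_{S,T}$. A graph is \emph{$k$-critical} if it has chromatic number $k$ and the deletion of any vertex lowers its chromatic number. The indicator vector of a set $S$ is $\mathbf 1_S$, and $\mathbf 1$ is the all-ones vector.

\section{Preliminaries and proof strategy}\label{sec2}

\subsection{The cost of an independent set}

Let $S$ be a non-empty independent set of a graph $G$, and put $s=|S|$. We define the \emph{cost}
\begin{equation}\label{eq-cost}
c(G,S):=e(G-S)+\sum_{w\notin S}\frac{d_S(w)(s-d_S(w))}{s}.
\end{equation}
Wang and Shu \cite{WS1} used the same expression to compare $C_\ell$-free graphs in which almost all vertices share a fixed neighborhood. In our setting the size of $S$ is not known in advance. Double counting gives
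\begin{align}
c(G,S)&=e(G)-\frac1s\sum_{w\notin S}d_S(w)^2 \label{eq-cost2}\\
&=e(G-S)+\frac1s\sum_{\{a,b\}\subseteq S}|N(a)\,\triangle\,N(b)|. \label{eq-cost3}
\end{align}
Since $\lambda^2(G)\ge\|A(G)\mathbf 1_S\|^2/s$, we get from \eqref{eq-cost2} that
\begin{equation}\label{eq-lower}
\lambda^2(G)\ge e(G)-c(G,S).
\end{equation}

\begin{lemma}\label{lem-mono}
Let $G'$ be obtained from $G$ by adding a vertex $b$ with no neighbor in $S$. Put $\varepsilon_w=1$ if $bw\in E(G')$, and $\varepsilon_w=0$ otherwise. Then
\begin{equation}\label{eq-add}
c(G',S\cup\{b\})-c(G,S)=\frac{s}{s+1}\sum_{w\in V(G)\setminus S}\Bigl(\varepsilon_w-\frac{d_S(w)}{s}\Bigr)^2 .
\end{equation}
Consequently, $c(H,S\cap V(H))\le c(G,S)$ for every induced subgraph $H$ of $G$ that meets $S$.
\end{lemma}

\begin{proof}
For $\varepsilon\in\{0,1\}$, we have
\[
\frac{(d+\varepsilon)(s+1-d-\varepsilon)}{s+1}-\frac{d(s-d)}{s}=\frac{s}{s+1}\Bigl(\varepsilon-\frac ds\Bigr)^2 .
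\]
Summing over $w$ gives \eqref{eq-add}. By \eqref{eq-cost}, adding a vertex outside the independent set does not lower the cost either. The last assertion follows by building $G$ from $H$ one vertex at a time.
\end{proof}

\begin{lemma}\label{lem-M}
We have $c(M,N(z))=11$, $c(M,N(x_i))=23/2$ and $c(M,N(y_i))=35/3$. Every other non-empty independent set of $M$ has cost at least $49/4$.
\end{lemma}

\begin{proof}
By \eqref{eq-cost2}, we have $c(M,S)=20-\Phi$, where
\[
\Phi=\frac1s\Bigl(\sum_{a\in S}d(a)+2\sum_{\{a,b\}\subseteq S}|N(a)\cap N(b)|\Bigr).
\]
The degrees of $z,x_i,y_i$ are $5,4,3$. The pairs $\{y_i,y_{i+1}\}$ and $\{x_i,y_{i\pm2}\}$ have one common neighbor, and all other non-adjacent pairs have two. This gives $\Phi=9$, $17/2$ and $25/3$ for $N(z)$, $N(x_i)$ and $N(y_i)$.

Let $S$ be any other independent set. It suffices to show that $\Phi\le31/4$. Note that $S$ contains at most two of the $x_i$. If $s\le2$, then $\Phi\le7$. If $s\ge3$, then $z\notin S$, as otherwise $S=N(y_i)$ for some $i$. Thus $s=3$ gives $\Phi\le(11+12)/3<31/4$. If $s\ge4$, then $S$ does not contain two of the $x_i$, as otherwise $S=N(x_j)$ for some $j$. Hence $S=\{x_i,y_i,y_{i+2},y_{i-2}\}$ for some $i$, or $S$ consists of four of the $y_i$. These sets have $\Phi=31/4$ and $\Phi=30/4$, respectively.
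\end{proof}

\begin{lemma}\label{lem-table}
For each graph in Table \ref{tab}, the neighborhood of a vertex of $I_t$ has the cost shown in the last column. In particular, $\lambda^2(G_m)\ge m-\gamma(m)$.
\end{lemma}

\begin{proof}
A vertex with neighborhood exactly $S$ contributes nothing to \eqref{eq-cost}. So Lemma \ref{lem-M} gives rows 1--3, and shows that the cost for $M_D(t)$ is $11+|D|(5-|D|)/5$. For $M'(t)$, $M^+(t)$ and $M''(t)$, the costs are $5+5\cdot\frac86$, $5+4\cdot\frac86+\frac96$ and $5+5\cdot\frac{10}7$. The last assertion follows from \eqref{eq-lower}.
\end{proof}

Up to rotation, there are two choices of $D$ when $|D|\in\{2,3\}$, and they have the same cost. The next lemma separates them.

\begin{lemma}\label{lem-tie}
For every $t\ge1$, we have $\lambda(M_{\{0,2\}}(t))>\lambda(M_{\{0,1\}}(t))$ and $\lambda(M_{\{0,1,3\}}(t))>\lambda(M_{\{0,1,2\}}(t))$.
\end{lemma}

\begin{proof}
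Let $A_0=A(M(z,t))$ and $\lambda_0=\lambda(M(z,t))\ge3$. For $\xi>\lambda_0$, let $R(\xi)$ be the principal submatrix of $(\xi I-A_0)^{-1}$ indexed by $y_0,\ldots,y_4$. The function $f_D(\xi)=\mathbf 1_D^{\mathsf T}R(\xi)\mathbf 1_D$ is decreasing. By the Schur complement formula, $\lambda(M_D(t))$ is the unique solution of $\xi=f_D(\xi)$ with $\xi>\lambda_0$.

Write $C=A(C_5)$, and let $J$ be the all-ones matrix. The same formula gives
\[
R(\xi)=\Bigl(\xi I-C(\xi I-C)^{-1}C-\frac t\xi J\Bigr)^{-1}.
\]
This is a positive definite symmetric circulant matrix. Denote its first row by $(r_0,r_1,r_2,r_2,r_1)$. For $j=1,2$, put $\theta_j=2\cos(2\pi j/5)$. On the $\theta_j$-eigenspace of $C$, the matrix $R(\xi)$ has eigenvalue
\[
\rho_j=\Bigl(\xi-\frac{\theta_j^2}{\xi-\theta_j}\Bigr)^{-1}>0.
\]
Since $\theta_2^2(\xi-\theta_1)-\theta_1^2(\xi-\theta_2)=\sqrt5(\xi-1)>0$, we have $\rho_2>\rho_1$. Fourier inversion yields
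\[
r_2-r_1=\tfrac15(\theta_1-\theta_2)(\rho_2-\rho_1)>0.
\]
Therefore $f_{\{0,2\}}-f_{\{0,1\}}=f_{\{0,1,3\}}-f_{\{0,1,2\}}=2(r_2-r_1)>0$ for all $\xi>\lambda_0$, and the lemma follows.
\end{proof}

\subsection{From the spectral radius to the cost}

We now show that \eqref{eq-lower} is nearly an equality for a suitable $S$. The first tool is the triangle counting formula of Ning and Zhai \cite{NZ}, which Li, Feng and Peng \cite{LFP} applied to graphs with $m-\lambda^2(G)$ bounded. For a triangle-free graph with $m$ edges, it reads
\begin{equation}\label{eq-tri}
\sum_{i=2}^n(\lambda_1+\lambda_i)\lambda_i^2=2\lambda_1(m-\lambda_1^2).
\end{equation}
It is a consequence of $\sum_i\lambda_i^2=2m$ and $\sum_i\lambda_i^3=0$. We use it to get a stability statement with a linear error term.

\begin{lemma}\label{lem-stab}
Let $G$ be a triangle-free graph with $m\ge1$ edges. Then $G$ has an edge $uv$ such that
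\[
|E(G)\,\triangle\,E(K_{N(u),N(v)})|\le12\,(m-\lambda^2(G)).
\]
\end{lemma}

\begin{proof}
Put $\lambda=\lambda_1$, $\mu=-\lambda_n\le\lambda$ and $\delta=m-\lambda^2\ge0$. We have $\sum_{i\ge2}\lambda_i^2=m+\delta\ge\lambda^2$, so \eqref{eq-tri} gives $(\lambda-\mu)\lambda^2\le2\lambda\delta$. Hence $\lambda^2-\mu^2\le2\lambda(\lambda-\mu)\le4\delta$. Using $y^2\ge2my-m^2$ for $y=\lambda^2$ and $y=\mu^2$, we obtain
\[
\mathrm{Tr}(A^4)\ge\lambda^4+\mu^4\ge2m^2-12m\delta,
\]
where $A=A(G)$.

For an edge $uv$, the sets $N(u)$ and $N(v)$ are disjoint and independent, and there are $(A^3)_{uv}$ edges between them. So the symmetric difference in the statement has size $m+d(u)d(v)-2(A^3)_{uv}$. As $N(u)$ is independent, we have $\sum_{v\in N(u)}d(v)\le m$. It follows that $\sum_{uv\in E(G)}d(u)d(v)\le m^2$. Thus the sizes of the $m$ symmetric differences add up to at most
\[
m^2+m^2-\mathrm{Tr}(A^4)\le12m\delta,
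\]
and one of them is at most $12\delta$.
\end{proof}

\begin{lemma}\label{lem-reduce}
Fix $L\ge1$ and let $m$ be sufficiently large. If $G$ is a triangle-free graph with $m$ edges and $\lambda^2(G)\ge m-L$, then $G$ has a vertex $v$ such that
\[
c(G,N(v))\le m-\lambda^2(G)+O_L(m^{-1/4}).
\]
\end{lemma}

\begin{proof}
All implied constants depend only on $L$. Take the edge $uv$ from Lemma \ref{lem-stab}, with $d(v)\le d(u)$. Put $S=N(v)$, $T=N(u)$, $s=|S|$ and $\lambda=\lambda(G)$. Call the pairs in $E(G)\,\triangle\,E(K_{S,T})$ \emph{bad}. There are at most $12L$ bad pairs, so $s^2\le|S||T|\le m+12L$.

Let $W$ be the set of vertices outside $S$ that lie in a bad pair. Then $|W|\le24L$, and $d_S(w)\in\{0,s\}$ for $w\notin S\cup W$. Every edge of $G-S$ is bad, so $d(w)=O(s)$ for all $w\notin S$. Furthermore,
\begin{equation}\label{eq-dd}
d(w)d(w')=O(s)\quad\text{for every edge $ww'$ of $G-S$.}
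\end{equation}
Indeed, an end outside $T$ has degree at most $12L$. If both ends lie in $T$, then every vertex of $S$ forms a bad pair with one of them, and hence $s\le12L$.

Let $X$ be the submatrix of $A(G)$ with rows in $S$ and columns outside $S$, and let $B=A(G-S)$. Split a unit eigenvector for $\lambda$ into its part $\alpha$ on $S$ and its part $\beta$ outside $S$. Then
\[
\lambda\alpha=X\beta,\qquad \lambda\beta=X^{\mathsf T}\alpha+B\beta .
\]
The Cauchy--Schwarz inequality gives $|\beta_w|\le\sqrt{d(w)}/\lambda$. By \eqref{eq-dd}, we get
\begin{equation}\label{eq-bal}
\|\beta\|^2-\|\alpha\|^2=\frac{\beta^{\mathsf T}B\beta}{\lambda}=O\Bigl(\frac{\sqrt s}{\lambda^3}\Bigr).
\end{equation}
In particular, $\|\alpha\|^2\ge1/3$.

Write $X=\mathbf 1p^{\mathsf T}+Y$, where $p_w=d_S(w)/s$. The columns of $Y$ are orthogonal to $\mathbf 1$, and those not indexed by $W$ are zero. The sum of the squares of the entries of $Y$ is
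\[
\sum_{w\notin S}\frac{d_S(w)(s-d_S(w))}{s}\le\sum_{w\notin S}\min\{d_S(w),s-d_S(w)\}\le12L .
\]
So $\|Y\beta\|^2\le12L\sum_{w\in W}\beta_w^2=O(s/\lambda^2)$. By \eqref{eq-cost2}, we have $s\|p\|^2=m-c(G,S)$. Therefore
\[
\lambda^2\|\alpha\|^2=s(p^{\mathsf T}\beta)^2+\|Y\beta\|^2\le(m-c(G,S))\|\beta\|^2+O(s/\lambda^2).
\]
Together with \eqref{eq-bal}, this yields $\lambda^2\le m-c(G,S)+O(\sqrt s/\lambda)$. Since $s=O(\sqrt m)$, the error term is $O(m^{-1/4})$.
\end{proof}

\subsection{Proof overview}

The proof of Theorem \ref{thm-main} has four steps.

\begin{itemize}
\item[$\spadesuit$] An extremal graph $G$ satisfies $\lambda^2(G)\ge m-61/5$. By Lemma \ref{lem-reduce}, some neighborhood $S$ has cost less than $49/4$.
\item[$\heartsuit$] This bound passes to induced subgraphs. Using Section \ref{sec3}, we deduce that $G$ contains an induced copy of $M$.
\item[$\clubsuit$] By Lemma \ref{lem-M}, the set $S$ meets this copy in one of three ways. In each case, we list all extensions of cost less than $49/4$.
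\item[$\diamondsuit$] The size of each extension lies in a fixed residue class. Comparing costs and applying Lemma \ref{lem-tie} leaves only $G_m$.
\end{itemize}

\section{Forbidden critical subgraphs}\label{sec3}

We need the following classical result.

\begin{lemma}[Chv\'atal \cite{Chv}]\label{lem-chv}
The Gr\"otzsch graph is the only triangle-free graph with at most $11$ vertices and chromatic number at least $4$.
\end{lemma}

Recall that a $k$-critical graph has minimum degree at least $k-1$. Also, it has no distinct vertices $a,b$ with $N(a)\subseteq N(b)$, since $a$ could then be given the color of $b$. In particular, $|N(a)\,\triangle\,N(b)|\ge2$. By \eqref{eq-cost3}, every non-empty independent set $S$ of a critical graph $H$ satisfies
\begin{equation}\label{eq-s}
c(H,S)\ge e(H-S)+|S|-1 .
\end{equation}

\begin{lemma}\label{lem-crit}
Let $H$ be a triangle-free $4$-critical graph with $|H|\ge12$. Let $S$ be a non-empty independent set such that every isolated vertex of $H-S$ is adjacent to all of $S$. Then $c(H,S)\ge49/4$.
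\end{lemma}

\begin{proof}
Put $s=|S|$ and $c=c(H,S)$, and suppose that $c<49/4$. At most one vertex of $H$ has neighborhood exactly $S$. If there is one, we call it the \emph{apex}. Let $K$ be obtained from $H-S$ by deleting the apex, if any. Then $K$ has no isolated vertices. We partition $V(K)$ into
\[
Z=\{w:d_S(w)=0\},\quad P=\{w:0<d_S(w)<s\},\quad F=\{w:d_S(w)=s\}.
\]
The vertices of $Z$ have degree at least $3$ in $K$. Since $H$ is triangle-free,
\begin{equation}\label{eq-edge}
d_S(w)+d_S(w')\le s\quad\text{for every edge $ww'$ of $K$.}
\end{equation}
Thus, in $K$, the vertices of $F$ have neighbors only in $Z$. By criticality, there is no apex if $s\le2$ or $F\ne\varnothing$. From \eqref{eq-cost}, we get
\begin{equation}\label{eq-P}
c\ge e(K)+\frac{s-1}{s}|P| .
\end{equation}

\begin{claim}\label{cl-two}
Let $y\in P$ be such that $K-y$ is bipartite. Suppose that two non-neighbors of $y$ are adjacent whenever they lie on opposite sides of the same component of $K-y$. Then $d_S(y)\ge2$.
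\end{claim}

\begin{proof}
Assume that $a$ is the only neighbor of $y$ in $S$. The neighbors of $a$ in $K-y$ form an independent set of non-neighbors of $y$. In each component of $K-y$ they therefore lie on one side. Color $K-y$ properly with colors $1,2$ so that all of them receive color $1$. Give color $1$ to the apex, color $2$ to $a$, and color $3$ to $y$ and to $S\setminus\{a\}$. This is a proper $3$-coloring of $H$, a contradiction.
\end{proof}

{\bf Case 1.} The graph $K[P]$ contains an odd cycle $C$.

If $s=2$, then coloring each vertex of $P$ by its neighbor in $S$ is a proper $2$-coloring of $K[P]$. Hence $s\ge3$, and $c\ge e(K)+\frac23|P|$ with $|P|\ge5$.

{\bf Subcase 1.1.} There is a vertex $w\in Z$.

At least three edges of $K$ meet $w$, and none of them lies on $C$. If $e(K)\ge9$, then $c\ge9+\frac{10}3>\frac{49}4$. So $e(K)=8$, and $K$ consists of a $5$-cycle $C$ and three edges at $w$. At most two neighbors of $w$ lie on $C$. Its other neighbors are leaves of $K$, so they lie in $P\cup F$. At most one of them lies in $F$, as two would have equal neighborhoods. Since $F\neq\varnothing$ excludes the apex, we get
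\[
12\le|H|\le s+|P|+2 .
\]
If $|P|\ge7$, then $c\ge8+\frac{14}3$. If $|P|=6$, then $s\ge4$ and $c\ge8+\frac92$. Both bounds exceed $49/4$.

Thus $|P|=5$, $s\ge5$, and $w$ has exactly one neighbor $f$ outside $C$, with $f\in F$. The neighborhood of each vertex of $S$ consists of $f$ and a non-adjacent pair of $C$. These pairs are distinct, so $s=5$ and all five pairs occur. Every vertex of $C$ then has two neighbors in $S$, and $c=8+5\cdot\frac65=14$, a contradiction.

{\bf Subcase 1.2.} $Z=\varnothing$.

Now $F=\varnothing$ as well, so $V(K)=P$ and $s+|K|\ge11$. If $|K|\ge8$, then $e(K)\ge7$, because $K$ contains $C$ and has no isolated vertices. This gives $c\ge7+\frac{16}3>\frac{49}4$.

Suppose that $|K|=7$, so that $s\ge4$. If $e(K)\ge7$, then $c\ge7+\frac{21}4=\frac{49}4$. Otherwise, $K$ is the disjoint union of a $5$-cycle and an edge. Then $d_S(w)\ge2$ for every $w\in V(K)$. This follows from Claim \ref{cl-two} on the cycle, and from the minimum degree of $H$ at the two other vertices. By \eqref{eq-edge}, we also have $d_S(w)\le s-2$. Hence $c\ge6+7\cdot\frac{2(s-2)}s\ge13$.

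Suppose that $|K|=6$, so that $s\ge5$. Write $C=u_0u_1u_2u_3u_4$, and let $u$ be the sixth vertex. We may assume that the neighborhood of $u$ in $K$ is $\{u_0\}$ or $\{u_0,u_2\}$. In the first case, Claim \ref{cl-two} applies to $u_0,u_2,u_3$, and $d_S(u)\ge2$ by the minimum degree of $H$. In the second case, Claim \ref{cl-two} applies to $u_0,u_2,u_3,u_4$. In both cases, $K$ has two disjoint edges whose four ends satisfy $d_S\ge2$, and hence also $d_S\le s-2$. Thus
\[
c\ge6+4\cdot\tfrac65+2\cdot\tfrac45=\tfrac{62}5>\tfrac{49}4 .
\]

Finally, suppose that $|K|=5$, so that $s\ge6$. The neighborhoods in $K$ of the vertices of $S$ are distinct non-adjacent pairs of a $5$-cycle. There are only five such pairs, a contradiction.

\medskip
{\bf Case 2.} The graph $K[P]$ is bipartite.

Suppose first that $S=\{a\}$. Then $K=H-a$ and $V(K)=Z\cup F$. If $K[Z]$ were bipartite, we could color $Z\cup\{a\}$ with two colors and $F$ with a third. Hence $|Z|\ge5$. As $|K|\ge11$ and $K$ has minimum degree at least $2$, we get $c=e(K)\ge(3\cdot5+2\cdot6)/2>13$. So we may assume that $s\ge2$.

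Call a proper coloring of a subgraph of $K$ with colors $1,2,3$ \emph{good} if color $3$ appears only on $Z$. The graph $K$ has no good coloring, since we could extend one to $H$ by giving color $3$ to $S$ and color $1$ to the apex. Let $K'$ be a minimal induced subgraph of $K$ with no good coloring, and put $Z'=Z\cap V(K')$. By minimality, the vertices of $Z'$ have degree at least $3$ in $K'$, and the other vertices have degree at least $2$ in $K'$.

For every independent set $I\subseteq Z'$, the graph $K'-I$ contains an odd cycle, as otherwise we could use color $3$ exactly on $I$. This cycle meets $Z'$, because $K-Z$ is bipartite. Taking $I$ to be empty and then a single vertex, we see that $|Z'|\ge2$.

{\bf Subcase 2.1.} The set $Z'$ contains two non-adjacent vertices.

Taking them as $I$, we get $|Z'|\ge3$ and $e(K')\ge5+3+3=11$. By \eqref{eq-s}, this forces $e(K)=11$ and $s=2$. Then $K=K'$ and there is no apex, so $|K|\ge10$. Summing degrees gives $22\ge2|K|+|Z'|\ge23$, a contradiction.

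{\bf Subcase 2.2.} The set $Z'$ is a clique, that is, $Z'=\{w,w'\}$ with $ww'\in E(H)$.

No vertex is adjacent to both $w$ and $w'$, so $K'$ has no vertex of $F$. Let $C$ be an odd cycle in $K'-w$. It passes through $w'$. Assume that $|K'|=6$. Then $C$ is an induced $5$-cycle, and the odd cycle in $K'-w'$ must consist of $w$ and the path $C-w'$. An end of this path is adjacent to both $w$ and $w'$, which is impossible. Hence $|K'|\ge7$ and $|P|\ge5$.

The cycle $C$ and the edges at $w$ give $|C|+3$ distinct edges of $K'$. If $|C|=5$, then a vertex of $K'$ outside $V(C)\cup\{w\}$ lies on a further edge. So $e(K')\ge9$. For $s\ge3$, we get $c\ge9+\frac{10}3>\frac{49}4$ from \eqref{eq-P}. For $s=2$, we have $|K|\ge10$. Then $e(K)\ge10$, because either $K=K'$ has minimum degree at least $2$, or $K$ has an edge outside $K'$. Thus $c\ge10+\frac52>\frac{49}4$. This contradiction finishes the proof.
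\end{proof}

\section{Proofs of the main results}\label{sec4}

\begin{proof}[{\bf Proof of Theorem \ref{thm-main}}]
Let $G$ have the largest spectral radius among all triangle-free graphs with $m$ edges and chromatic number at least $4$. By Lemma \ref{lem-table}, we have $\lambda^2(G)\ge m-\gamma(m)\ge m-61/5$. Lemma \ref{lem-reduce} gives a vertex $v$ such that $S=N(v)$ satisfies
\begin{equation}\label{eq-small}
c(G,S)\le m-\lambda^2(G)+o(1)\le\gamma(m)+o(1)<\tfrac{49}4 .
\end{equation}
Put $s=|S|$.

\begin{claim}\label{cl-M}
The graph $G$ has an induced subgraph $H\cong M$ such that $S\cap V(H)$ is the neighborhood in $H$ of a vertex of $H$.
\end{claim}

\begin{proof}
Choose a minimal set $U\subseteq V(G)\setminus\{v\}$ such that $G[U\cup\{v\}]$ is not $3$-colorable. Let $H=G[U]$ if this graph is not $3$-colorable, and let $H=G[U\cup\{v\}]$ otherwise. In both cases $H$ is $4$-critical. Every $w\in U\setminus S$ has a neighbor in $U\setminus S$, since otherwise $w$ could be given the color of $v$, contrary to the minimality of $U$. So $v$ is the only possible isolated vertex of $H-S$.

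By Lemma \ref{lem-chv}, we have $e(H)\ge33/2>c(G,S)$. Hence $S_0=S\cap V(H)$ is non-empty, and Lemma \ref{lem-mono} gives $c(H,S_0)<49/4$. Lemmas \ref{lem-crit} and \ref{lem-chv} now show that $H\cong M$, and Lemma \ref{lem-M} identifies $S_0$.
\end{proof}

We identify $H$ with $M$. By symmetry, $S_0=S\cap V(M)$ is the neighborhood in $M$ of $y_0$, $x_0$ or $z$. Let $G_0=G[V(M)\cup S]$. By a \emph{defect} we mean an edge of $G-S$ that is not in $M$, or a vertex $w\notin V(G_0)$ with $0<d_S(w)<s$. The difference $c(G,S)-c(G_0,S)$ is the sum of the contributions of the defects to \eqref{eq-cost}. Each defect contributes at least $(s-1)/s$. If there are no defects, then every vertex outside $G_0$ has neighborhood exactly $S$.

\medskip
{\bf Case 1.} $S_0=\{z,x_1,x_4\}$.

Here $c(M,S_0)=35/3$, and seven vertices of $M-S_0$ have one or two neighbors in $S_0$. If $S\ne S_0$, then Lemma \ref{lem-mono} gives
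\[
c(G,S)\ge\tfrac{35}3+\tfrac34\cdot\tfrac79=\tfrac{49}4,
\]
contradicting \eqref{eq-small}. So $S=S_0$. There are no defects, since $\frac{35}3+\frac23>\frac{49}4$. Hence $G\cong M(y_0,t)$ for some $t$.

\medskip
{\bf Case 2.} $S_0=\{x_1,x_4,y_1,y_4\}$.

Here $c(M,S_0)=23/2$, and each of $z,y_0,x_2,x_3$ has two neighbors in $S_0$. If $S\ne S_0$, then Lemma \ref{lem-mono} gives $c(G,S)\ge\frac{23}2+\frac45>\frac{49}4$. So $S=S_0$. There are no defects, since $\frac{23}2+\frac34=\frac{49}4$. Hence $G\cong M(x_0,t)$ for some $t$.

\medskip
{\bf Case 3.} $S_0=\{y_0,\ldots,y_4\}$.

For each $i$, we have $2\le d_S(x_i)\le s-3$. So $x_i$ contributes at least $2(s-2)/s$ to the sum in \eqref{eq-cost}, and at least $3(s-3)/s$ if it has a neighbor in $S\setminus S_0$. Thus $c(G,S)\ge5+10(s-2)/s$, which forces $s\le7$.

{\bf Subcase 3.1.} $s=7$. The last bound equals $\frac{85}7=\frac{49}4-\frac3{28}$. A neighbor of some $x_i$ in $S\setminus S_0$ would add at least $2/7$. A defect, or a non-neighbor of $z$ in $S$, would add at least $6/7$. None of these occurs, so $G\cong M''(t)$.

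{\bf Subcase 3.2.} $s=6$. Write $S=S_0\cup\{b\}$. Since $\frac{35}3+\frac56>\frac{49}4$, there are no defects and $bz\in E(G)$. The vertex $b$ has $j\le2$ neighbors among the $x_i$, and $c(G,S)=\frac{35}3+\frac j6$. We get $G\cong M'(t)$ for $j=0$, and $G\cong M^+(t)$ for $j=1$. If $j=2$, then $c(G,S)=12$ and $m\equiv5\pmod6$. The condition of row 3 then holds, so $\gamma(m)\le35/3$, contradicting \eqref{eq-small}.

{\bf Subcase 3.3.} $s=5$. Since $11+2\cdot\frac45>\frac{49}4$, there is at most one defect. If there is none, then $G\cong M(z,t)$. If the defect is a vertex, then $G\cong M_D(t)$ for some $D$. If it is an edge, then $c(G,S)=12$ and $m\equiv1\pmod5$. The condition of row 5 then holds, so $\gamma(m)\le59/5$, again contradicting \eqref{eq-small}.

\medskip
If $G\cong M_D(t)$, then rotation, Lemma \ref{lem-tie} and the maximality of $\lambda(G)$ allow us to take $D$ as in Table \ref{tab}. In all cases, therefore, $G$ belongs to a row of the table whose condition holds for $m$, and $c(G,S)$ is the last entry of that row. Thus $c(G,S)\ge\gamma(m)$. The table has finitely many entries, so \eqref{eq-small} gives $c(G,S)=\gamma(m)$ for large $m$. Distinct rows with the same last entry have incompatible conditions. Hence $G\cong G_m$, and \eqref{eq-small} shows that $\lambda^2(G_m)=m-\gamma(m)+o(1)$.
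\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor}}]
If $m=5t+15$, then the partition of $M(z,t)$ into $\{x_i\}$, $\{y_i\}$ and $I_t$ is equitable. Its quotient matrix has characteristic polynomial
\[
(x-2)(x^2-5t)-4x=x^3-2x^2-(m-11)x+2m-30 .
\]
For any $m$, the right-hand side equals $(x-2)(x^2-m+11)-8$, so its largest root exceeds $\sqrt{m-11}$. If $5\nmid m$, then $\lambda^2(G_m)\le m-\frac{23}2+o(1)<m-11$. The corollary now follows from Theorem \ref{thm-main}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-k}}]
Define
\begin{equation}\label{eq-ck}
c_k:=\min_{(H,S)}c(H,S),
\end{equation}
where $H$ runs over the triangle-free $k$-critical graphs and $S$ over the non-empty independent sets of $H$. Let $e_k$ be the least size of a triangle-free graph with chromatic number at least $k$. Some pair has cost at most $e_k$. For every such pair, \eqref{eq-s} gives $|S|\le e_k+1$ and $e(H-S)\le e_k$. The isolated vertices of $H-S$ have distinct neighborhoods in $S$, so $|H|$ is bounded in terms of $k$. Hence \eqref{eq-ck} is a finite minimization, and $c_k$ is a rational number with $c_k\le e_k$.

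(a) We may assume that $m$ is large and $\lambda^2(G)\ge m-c_k$. Take $S=N(v)$ from Lemma \ref{lem-reduce}, and let $H$ be an induced $k$-critical subgraph of $G$. If $H$ meets $S$, then $c(G,S)\ge c_k$ by Lemma \ref{lem-mono}. Otherwise, $c(G,S)\ge e(H)\ge e_k\ge c_k$. So Lemma \ref{lem-reduce} gives the required bound.

(b) Take a pair $(H,S)$ that attains \eqref{eq-ck}, and add $t$ new vertices with neighborhood $S$. The resulting graph is triangle-free, contains $H$, and has $e(H)+t|S|$ edges. The cost of $S$ is unchanged, so \eqref{eq-lower} applies.

(c) Parts (a) and (b), together with Theorem \ref{thm-main}, give $c_4=11$. For every pair in \eqref{eq-ck}, we have $\chi(H-S)\ge k-1$. Hence $e_{k-1}\le c_k\le e_k$. Gimbel and Thomassen \cite{GT} proved that a triangle-free graph with $e$ edges has chromatic number $O(e^{1/3}(\log e)^{-2/3})$, and that this is sharp up to a constant factor. Equivalently, $e_k=\Theta(k^3\log^2k)$, which completes the proof.
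\end{proof}

\section{Concluding remarks}\label{sec5}

Theorem \ref{thm-main} answers Question \ref{ques} for $k=4$ once $m$ is large. We have not computed an explicit threshold. For small $m$, the error term in Lemma \ref{lem-reduce} may exceed the gaps between the entries of Table \ref{tab}, so the order of the rows may change.

For $k\ge5$, Theorem \ref{thm-k} expresses the best constant as a finite minimum. It does not evaluate this minimum or identify the extremal graphs. For $k=3$ and $k=4$, the extremal graphs are eventually periodic in $m$, with periods $6$ and $420$. This leads to the following question.

\begin{question}
What is the value of $c_5$? For each fixed $k$, is there a finite family of graphs such that every extremal graph in Question \ref{ques} arises from a member of the family by blowing up a single vertex?
\end{question}

\end{document}
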